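\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{High-chromatic tournaments without a complete pair of chromatic
numbers three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, van der Holst, and Wang showed that two prescribed parts of a
tournament can have arbitrarily large chromatic number although no cyclic
triangle in one is complete to a cyclic triangle in the other. We settle
the corresponding question when no parts are prescribed. Every tournament
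of sufficiently large chromatic number contains a set of chromatic number
at least $a$ that is complete to a set of chromatic number at least $b$ if
and only if $\min\{a,b\}\le2$ or $a=b=3$. In particular, the complete-pair
conjecture of Nguyen, Scott, and Seymour is true for chromatic number three
and false for four. Our construction uses a tower of sparse random graphs
in which every cycle has a large image on the next level. We also lower
from six to four the bound in Liu and Meng's counterexample to the problem
of El-Zahar and Erd\H{o}s.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Graphs in this paper are finite and simple, and tournaments are finite.
We use $\chi(G)$ and $\omega(G)$ for the chromatic and clique numbers of a
graph $G$, and call two disjoint sets of its vertices \emph{anticomplete}
if no edge joins them. In a tournament $T$, a \emph{cyclic triangle} is the
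vertex set of a directed cycle of length three, and a set of vertices is
\emph{transitive} if it includes no cyclic triangle. The \emph{chromatic
number} $\chi(A)$ of a set $A\subseteq V(T)$ is the least number of
transitive sets that cover $A$, and $\chi(T)=\chi(V(T))$. Disjoint sets
$A,B\subseteq V(T)$ form a \emph{complete pair} $(A,B)$, written
$A\Rightarrow B$, if no arc goes from $B$ to $A$. We call a pair $(a,b)$ of
positive integers \emph{unavoidable} if every tournament of sufficiently
large chromatic number has a complete pair $(A,B)$ with $\chi(A)\ge a$ and
$\chi(B)\ge b$.

The search for unavoidable pairs goes back to a question about graphs.
El-Zahar and Erd\H{o}s~\cite{EE} asked whether, for every $c$, a graph of
bounded clique number and sufficiently large chromatic number must contain
two anticomplete sets that both have chromatic number at least $c$. They
proved this for $c\le3$. Nguyen, Scott, and Seymour~\cite{NSSElZahar}
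proposed the following analogue, and Klingelhoefer and Newman~\cite{KN}
showed that the two questions are equivalent when $c$ ranges over all
values.

\begin{conjecture}[Nguyen--Scott--Seymour {\cite[Conjecture 1.2]{NSS}}]
\label{conj:NSS}
For every positive integer $c$, the pair $(c,c)$ is unavoidable.
\end{conjecture}

On the positive side, a theorem of Harutyunyan et al.~\cite{HLTW} says that
$(1,c)$ is always unavoidable, and Nguyen et al.~\cite{NSS} extended this to
$(2,c)$ and $(c,2)$. The first negative results concerned two prescribed
parts of a tournament, each of large chromatic number. Gir\~ao et
al.~\cite{GHILMSS} showed that every vertex can have a $2$-colorable
out-neighborhood in the opposite part. Chen, van der Holst, and
Wang~\cite{CHW} showed that there need not be a complete pair of cyclic
triangles with one triangle in each part, and pointed out that their
theorem leaves the question for the whole tournament open. Liu and
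Meng~\cite{LM} then answered El-Zahar and Erd\H{o}s in the negative. They
found graphs of arbitrarily large girth and chromatic number in which one
of any two anticomplete sets is $6$-colorable. It follows that
Conjecture~\ref{conj:NSS} fails for large $c$.

In this paper, we remove the prescribed parts from the problem solved
in~\cite{CHW} and determine all unavoidable pairs. They are the pairs
$(a,b)$ with
$$
 \min\{a,b\}\le2\qquad\text{or}\qquad a=b=3;
$$
see Theorem~\ref{thm:main}. To our knowledge, both the unavoidability of
$(3,3)$ and the avoidability of $(3,4)$ are new. For graphs, we replace the
bound $6$ of Liu and Meng by $4$; see Theorem~\ref{thm:graph}. This leaves
$c=4$ as the only open value in the question of El-Zahar and Erd\H{o}s, and
we have not been able to decide it.

Our construction builds on that of Liu and Meng. From them we take the
layered random graph, the order in which its densities grow, and the use of
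expansion against sparsity. In their graph, an anticomplete set is
controlled by sets of linear size, whereas we must control it by a single
odd cycle. For this purpose we use a tower of layered graphs. Each is a
random subgraph of a blow-up of the next, as in the classical constructions
of M\"uller~\cite{Muller} and Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

Section~\ref{sec:construction} states the main theorem and the technical
lemma, and constructs the tournaments. Section~\ref{sec:positive} proves
the positive half of the main theorem, and Section~\ref{sec:graphs} treats
graphs. The technical lemma is proved in Section~\ref{sec:proofs}.

\section{The construction}
\label{sec:construction}

Our main result is the following classification.

\begin{theorem}
\label{thm:main}
A pair $(a,b)$ of positive integers is unavoidable if and only if
$\min\{a,b\}\le2$ or $a=b=3$.
\end{theorem}

This section establishes its negative half.

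\begin{theorem}
\label{thm:negative}
For every positive integer $d$, there is a tournament $T$ with
$\chi(T)\ge d$ in which every complete pair $(A,B)$ satisfies
$$
 \chi(A)\le2\qquad\text{or}\qquad\chi(B)\le3.
$$
\end{theorem}

Fix an integer $k\ge3$. A \emph{layered graph} is a graph whose vertex set
is partitioned into $k$ independent sets $W_1,\ldots,W_k$ of equal size,
called its \emph{layers}. A \emph{type} is a pair $(i,j)$ with
$1\le i<j\le k$, and the edges between $W_i$ and $W_j$ have type $(i,j)$.
Following~\cite{LM}, we order the types by
$$
 (i,j)\prec(i',j')\quad\text{if $j<j'$, or if $j=j'$ and $i>i'$.}
$$
A \emph{scale} is an integer-valued function $D$ on the types such that
$$
 D(1,2)\ge(100k)^{100}\qquad\text{and}\qquad
 D(e)\ge D(f)^{100}\quad\text{whenever }f\prec e.
$$
We write $\Delta=D(1,k)$ for its largest value.

A triangle-free layered graph with layers of size $n\ge\Delta^{30}$ is a
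\emph{$D$-graph} if the following hold for every type $e=(i,j)$.
\begin{itemize}
\item[(G1)] Every vertex is incident with at most $D(e)$ edges of type $e$.
\item[(G2)] Any sets $X\subseteq W_i$ and $Y\subseteq W_j$ are joined by at
least $D(e)\bigl(|X||Y|/n-D(e)^{-1/3}n\bigr)$ edges.
\item[(G3)] Every nonempty set $S$ of at most $D(e)^{-10}n$ vertices spans
fewer than $\frac65|S|$ edges of types $f\preceq e$.
\end{itemize}
Conditions (G2) and (G3) are variants of the properties (L) and (S)
in~\cite{LM}. By (G2), anticomplete sets $X\subseteq W_i$ and
$Y\subseteq W_j$ have $|X||Y|\le D(e)^{-1/3}n^2$, and so
\begin{equation}
 |X|\ge D(e)^{-1/8}n\quad\text{implies}\quad|Y|\le D(e)^{-1/5}n.
 \label{eq:kill}
\end{equation}
In particular, two sets of size at least $n/k$ in different layers are
never anticomplete.

A \emph{host} for $D$ is a layered graph $H$ with layers of size
$h\ge\Delta^{30}$ and nonnegative edge weights $w$, such that the following
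hold for every type $e=(i,j)$.
\begin{itemize}
\item[(H1)] At every vertex, the edges of type $e$ have total weight at
most $1$.
\item[(H2)] For all $X\subseteq W_i$ and $Y\subseteq W_j$, the total weight
$w(X,Y)$ of the edges between them is at least $|X||Y|/h-\Delta^{-30}h$.
\end{itemize}
For example, the complete $k$-partite graph with layers of size
$h=\Delta^{30}$ and all weights $1/h$ is a host. The next lemma supplies
all the randomness that we need. Its proof is given in
Section~\ref{sec:proofs}.

\begin{lemma}
\label{lem:lift}
Let $H$ be a host for a scale $D$, with layers of size $h$, and let $g$ be
a positive integer. There are a $D$-graph $M$ of girth at least $g$ and a
homomorphism $\pi:M\to H$ with the following properties.
\begin{itemize}
\item[\rm(i)] The map $\pi$ sends each layer of $M$ onto the corresponding
layer of $H$, and all its fibers have the same size.
\item[\rm(ii)] For every cycle $C$ of $M$, there are two layers of $H$ that
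each contain at least $\Delta^{-7}h$ vertices of $\pi(V(C))$.
\end{itemize}
\end{lemma}

Choose scales $D_1,\ldots,D_k$, with largest values
$\Delta_1,\ldots,\Delta_k$, such that $D_{t+1}(1,2)\ge\Delta_t^{100}$ for
$t<k$. A $D_{t+1}$-graph becomes a host for $D_t$ when its edges of type
$e$ are given weight $1/D_{t+1}(e)$. Starting from a complete $k$-partite
host and applying Lemma~\ref{lem:lift} repeatedly, we therefore obtain
homomorphisms
$$
 M_1\to M_2\to\cdots\to M_k,
$$
where $M_t$ is a $D_t$-graph. Let $n_t$ be the size of its layers. For a
vertex $v$ of $M_i$ and $t\ge i$, let $\pi_t(v)$ be the image of $v$ in
$M_t$; thus $\pi_i(v)=v$.

Let $V_t$ be the $t$-th layer of $M_t$. We define a graph $G$ on the
disjoint union of the independent sets $V_1,\ldots,V_k$. For $u\in V_i$ and
$v\in V_t$ with $i<t$, put
$$
 uv\in E(G)\quad\text{if and only if}\quad\pi_t(u)v\in E(M_t).
$$
For every $t$, the map $\pi_t$ is a homomorphism from
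$G[V_1\cup\cdots\cup V_t]$ to $M_t$. Taking $t=k$ shows that $G$ is
triangle-free.

\begin{lemma}
\label{lem:color}
Let $1\le s\le k$ and $B\subseteq V_s\cup\cdots\cup V_k$. For $t>s$, let
$B_t^*$ be the set of vertices in $B\cap V_t$ that have a neighbor in
$B\cap(V_s\cup\cdots\cup V_{t-1})$. If
$$
 |B_t^*|\le D_t(s,t)^{-20}n_t\qquad\text{for all }t>s,
$$
then $G[B]$ is $3$-colorable.
\end{lemma}

\begin{proof}
For $t>s$, let $L_t$ be the subgraph of $M_t$ induced by the layers
$s,\ldots,t$, and put $q_t=D_t(s,t)$. Every edge of $L_t$ has a type
$f\preceq(s,t)$. Hence $L_t$ has maximum degree at most $(k-1)q_t$, and
\begin{equation}
 |E(L_t[S])|<\tfrac65|S|\qquad\text{whenever }0<|S|\le q_t^{-10}n_t.
 \label{eq:sparse}
\end{equation}

Call $S\subseteq V(L_t)$ \emph{closed} if no path of $L_t$ with two or
three edges has both ends in $S$ and all internal vertices outside $S$. We
claim that every set $S^0$ with $|S^0|\le\frac16q_t^{-10}n_t$ lies in a
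closed set of size at most $5|S^0|$. We may assume that $S^0$ is nonempty.
Starting from $S^0$, add the internal vertices of such paths for as long as
possible. Each step adds at least $\frac32$ edges per new vertex. If the
size ever reached $5|S^0|$, the first set $S$ to do so would have at most
$6|S^0|$ vertices and at least $\frac32(|S|-|S^0|)\ge\frac65|S|$ edges.
This contradicts \eqref{eq:sparse} and proves the claim.

For $t=k,k-1,\ldots,s+1$ we now construct a closed set
$S_t\subseteq V(L_t)$ with $|S_t|\le q_t^{-10}n_t$, and a proper
$3$-coloring $\varphi_t$ of $L_t[S_t]$. Put $P_k=\emptyset$, and for $t<k$
put
$$
 P_t=\{v\in V(L_t):\pi_{t+1}(v)\in S_{t+1}\}.
$$
The fibers have equal size, so $|P_t|\le q_{t+1}^{-10}n_t\le q_t^{-1000}n_t$
for $t<k$. The set $B_t^*$ together with its neighbors in $L_t$ has at most
$kq_t^{-19}n_t$ vertices. By the claim, we can choose $S_t$ to contain both
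of these sets.

On $P_t$, define $\varphi_t(v)=\varphi_{t+1}(\pi_{t+1}(v))$. This coloring
is proper because $\pi_{t+1}$ is a homomorphism. Give each
$v\in S_t\setminus P_t$ the list of those of the three colors that do not
occur on its neighbors in $P_t$. If $t=k$, all lists have size three.
Otherwise $\pi_{t+1}(v)\notin S_{t+1}$, and $S_{t+1}$ is closed, so all
neighbors of $v$ in $P_t$ have the same image. The list of $v$ therefore
has size at least two. Moreover, two adjacent vertices of
$S_t\setminus P_t$ cannot both have neighbors in $P_t$. Their images would
lie in a triangle of $L_{t+1}$, or be the internal vertices of a three-edge
path with ends in $S_{t+1}$. Thus the vertices with lists of size two form
an independent set.

Suppose that $S_t\setminus P_t$ cannot be properly colored from these
lists, and let $R$ be a minimal subset that cannot. In $L_t[R]$, the degree
of each vertex is at least the size of its list. Let $r_i$ be the number of
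vertices of $R$ with lists of size $i$, and let $m=|E(L_t[R])|$. Then
$m\ge2r_2$ and $2m\ge2r_2+3r_3$, so
$$
 3|R|=r_2+(2r_2+3r_3)\le\tfrac52m,
$$
contrary to \eqref{eq:sparse}. Hence $\varphi_t$ extends to $S_t$.

Finally, let $u\in B\cap V_i$. If $\pi_t(u)\in S_t$ for some
$t\ge\max\{i,s+1\}$, give $u$ the color $\varphi_t(\pi_t(u))$. By the
definition of the colorings on the sets $P_t$, this does not depend on the
choice of $t$. Color the other vertices of $B$ arbitrarily. If $uv$ is an
edge of $G[B]$ with $u\in V_i$, $v\in V_t$ and $i<t$, then $v\in B_t^*$.
Both $v$ and its neighbor $\pi_t(u)$ thus lie in $S_t$, and so $u$ and $v$
receive different colors.
\end{proof}

The \emph{backedge graph} of a linearly ordered tournament joins $u<v$
exactly when $v\to u$. Every ordered graph is the backedge graph of a
unique tournament. We compare their chromatic numbers by means of
Proposition~\ref{prop:backedge}, which is stated in
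Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Construct $G$ with $k=\max\{3,2d\}$. Order its vertices so that $V_i$
precedes $V_t$ whenever $i<t$, and let $T$ be the tournament with backedge
graph $G$.

Suppose that $G$ has a proper coloring with $k-1$ colors. In each $V_t$
choose a most frequent color. The same color is chosen in two sets $V_i$
and $V_t$ with $i<t$. Under $\pi_t$, its vertices in these two sets map to
anticomplete sets of size at least $n_t/k$ in different layers of $M_t$.
This is impossible, so $\chi(G)\ge k$. As $G$ is triangle-free,
Proposition~\ref{prop:backedge} gives $\chi(T)\ge k/2\ge d$.

Let $A\Rightarrow B$, where $\chi(A)\ge3$ and $B\ne\emptyset$. For $x\in A$
and $y\in B$ we have
\begin{equation}
 xy\in E(G)\quad\text{if and only if}\quad y<x.
 \label{eq:pair}
\end{equation}
By Proposition~\ref{prop:backedge}, the graph $G[A]$ contains an odd cycle
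$C$. Let $j$ be the largest index such that $V_j$ meets $C$, and choose
$x\in V(C)\cap V_j$. Let $s$ be the smallest index such that $V_s$ meets
$B$. We verify the hypothesis of Lemma~\ref{lem:color} for each $t>s$.

By \eqref{eq:pair}, every vertex of $B\cap(V_1\cup\cdots\cup V_{j-1})$ is
adjacent to $x$. If $t<j$, then $B_t^*=\emptyset$, because $G$ is
triangle-free. If $t=j$, then every vertex of $B_t^*$ is within distance
two of $x$ in $M_t$, and so
$$
 |B_t^*|\le(k\Delta_t)^2\le\Delta_t^{-20}n_t\le D_t(s,t)^{-20}n_t.
$$

Now let $t>j$. The image of $C$ in $M_{t-1}$ is a closed walk of odd
length, and hence contains a cycle. By Lemma~\ref{lem:lift}(ii), there are
$i<i'\le j$ such that both $\pi_t(V(C)\cap V_i)$ and
$\pi_t(V(C)\cap V_{i'})$ have at least $\Delta_{t-1}^{-7}n_t$ vertices. If
$s<i'$, then a vertex of $B\cap V_s$ is adjacent to all of
$V(C)\cap V_{i'}$, by \eqref{eq:pair}. But by (G1) it has at most
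$\Delta_{t-1}<\Delta_{t-1}^{-7}n_t$ neighbors in $V_{i'}$. Therefore
$i<i'\le s$.

Put $X=\pi_t(V(C)\cap V_i)$. By \eqref{eq:pair}, the sets $X$ and
$B\cap V_t$ are anticomplete in $M_t$. Also
$|X|\ge\Delta_{t-1}^{-7}n_t\ge D_t(i,t)^{-1/8}n_t$. Since
$(s,t)\prec(i,t)$, it follows from \eqref{eq:kill} that
$$
 |B_t^*|\le|B\cap V_t|\le D_t(i,t)^{-1/5}n_t\le D_t(s,t)^{-20}n_t.
$$
Lemma~\ref{lem:color} now shows that $G[B]$ is $3$-colorable, and so
$\chi(B)\le3$.
\end{proof}

Since $G$ maps homomorphically to $M_k$, it can be chosen with arbitrarily
large odd girth. The proof of~\cite[Theorem 2.1]{CHW} needs only large odd
girth and large chromatic number from its ordered base graph. One of the
two parts in that theorem can therefore be required to satisfy
Theorem~\ref{thm:negative} as well.

\section{Unavoidable complete pairs}
\label{sec:positive}

We prove more than the unavoidability of $(3,3)$.

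\begin{theorem}
\label{thm:positive}
For every integer $c\ge3$, every tournament of sufficiently large chromatic
number has disjoint sets $A,B$ with $\chi(A)\ge3$ and $\chi(B)\ge c$ such
that $A\Rightarrow B$ or $B\Rightarrow A$.
\end{theorem}

By Theorem~\ref{thm:negative} and its reversal, neither direction can be
prescribed when $c\ge4$.

An arc $u\to v$ is \emph{heavy} if there is a cyclic triangle $S$ with
$\{v\}\Rightarrow S\Rightarrow\{u\}$, and we call $S$ a \emph{witness} for
it. Every partition of $S\cup\{u,v\}$ into two transitive sets separates
$u$ from $v$, since otherwise all of $S$ would lie in the other set.
Consequently, an odd cycle of heavy arcs, with arbitrary directions,
together with a witness for each of its arcs, has chromatic number at
least three.

A \emph{diamond} consists of distinct vertices $x,y$ and disjoint sets
$P,Q$ of other vertices with
$\{x\}\Rightarrow P\Rightarrow\{y\}\Rightarrow Q\Rightarrow\{x\}$. Its
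chromatic number is $\min\{\chi(P),\chi(Q)\}$. An ordering of a tournament
is \emph{$p$-local} if the neighborhood of every vertex in the backedge
graph induces a subtournament of chromatic number at most $p$. For a
tournament $H$, let $\chi_H(T)$ be the least number of parts in a partition
of $V(T)$ in which no part contains a copy of $H$. We use three known
results.

\begin{theorem}[Nguyen--Scott--Seymour {\cite[2.14, 3.1 and 3.2]{NSS}}]
\label{thm:NSS}
\leavevmode
\begin{itemize}
\item[\rm(i)] For every tournament $H$ with $\chi(H)\ge2$ and every $c$,
there is $d$ such that every tournament $T$ with $\chi_H(T)\ge d$ has
disjoint sets $P\Rightarrow A\Rightarrow Q$, where $A$ induces a copy of
$H$ and $\chi(P),\chi(Q)\ge c$.
\item[\rm(ii)] For every $r$ there is $p$ such that every tournament with
no diamond of chromatic number greater than $r$ has a $p$-local ordering.
\item[\rm(iii)] There is $q$ such that every tournament of chromatic number
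at least $q$ has a heavy arc.
\end{itemize}
\end{theorem}

The main case is that of a $p$-local ordering. It rests on the shortest odd
cycle argument of El-Zahar and Erd\H{o}s~\cite{EE}. A shortest odd cycle
might stretch across the whole ordering, so we minimize over a restricted
family of cycles instead.

\begin{lemma}
\label{lem:local}
Let $c\ge3$, and let $T$ be a tournament with a $p$-local ordering. If
$\chi(T)\ge33(51p+7c)$, then $T$ has sets $A,B$ as in
Theorem~\ref{thm:positive}.
\end{lemma}

\begin{proof}
Suppose not, and let $G$ be the backedge graph. Greedily divide the
ordering into $33$ intervals
$$
 I_1<J_1<I_2<\cdots<J_{16}<I_{17},
$$
each of chromatic number at least $51p+7c$. Choose a cyclic triangle
$S_i\subseteq J_i$ for each $i$. Let $X_i$ be the set of vertices of $I_i$
with no $G$-neighbor in $S_1\cup\cdots\cup S_{16}$. These triangles have
$48$ vertices in all, so $\chi(X_i)\ge3p+7c$. We call
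$X_1,\ldots,X_{17}$ the \emph{blocks}.

Let $\Gamma$ be the graph on the union of the blocks formed by the edges of
$G$ that join different blocks. An edge of $\Gamma$ between $X_i$ and
$X_j$, where $i<j$, corresponds to a heavy arc with witness $S_i$. Also,
every independent set of $\Gamma$ meets at most one block in a set of
chromatic number at least $c$, since two such intersections would form a
complete pair. Put
$$
 L=X_1\cup\cdots\cup X_7,\qquad K=X_8\cup X_9\cup X_{10},\qquad
 R=X_{11}\cup\cdots\cup X_{17}.
$$
The graph $\Gamma[K]$ is not bipartite, since otherwise one of its three
blocks would have chromatic number less than $2c$.

Call an odd cycle of $\Gamma$ \emph{admissible} if it has at most two
vertices outside $K$ and lies in $L\cup K$ or in $K\cup R$. Admissible
cycles exist. Let $C$ be a shortest one, and let $\ell$ be its length.
Reversing both the ordering and all arcs leaves $G$ unchanged, so we may
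assume that $C$ lies in $K\cup R$.

Choose a set $Z$ of three vertices of $C$ that includes $V(C)\setminus K$.
Then $C-Z$ consists of at most three paths in $\Gamma[K]$, each with at
most $\ell-3$ vertices. Let $U$ be a side of the bipartition of one of
these paths. We claim that the vertices of $L$ with a neighbor in $U$ form
an independent set of $\Gamma$. If two of them were adjacent, they would
form an odd cycle together with the subpath between their neighbors in
$U$, which may be a single vertex. That cycle would be admissible and have
length at most $\ell-1$, a contradiction.

The $G$-neighbors of $V(C)$ in $L$ are thus covered by the neighborhoods of
the three vertices of $Z$ and at most six independent sets of $\Gamma$.
Among the seven blocks in $L$, some block $X_i$ meets each of these
independent sets in a set of chromatic number less than $c$. Let $B$ be the
set of vertices of $X_i$ with no $G$-neighbor in $V(C)$. Then
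$\chi(B)\ge\chi(X_i)-3p-6c\ge c$.

Let $A=V(C)\cup S_8\cup\cdots\cup S_{16}$. It contains a witness for every
arc of $C$, so $\chi(A)\ge3$. Every vertex of $B$ precedes every vertex of
$A$, and no edge of $G$ joins the two sets. Hence $B\Rightarrow A$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $q\ge2$ be as in Theorem~\ref{thm:NSS}(iii), and let $\mathcal H$ be
the finite family of tournaments with at most $12$ vertices and chromatic
number at least three.

We first show, following an argument in~\cite[Section 5]{NSS}, that a
tournament with a diamond $(x,y,P,Q)$ of chromatic number at least $2q$
contains a member of $\mathcal H$. Let $v\in P$. As $\chi(Q)\ge3$, there is
a cyclic triangle in $Q$ consisting of out-neighbors of $v$ or of
in-neighbors of $v$. In the first case $x\to v$ is heavy, and in the second
$v\to y$ is heavy. One of $x,y$ is therefore joined by heavy arcs to all
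vertices of a set $P'\subseteq P$ with $\chi(P')\ge q$. Since $P'$ contains
a heavy arc, we obtain a triangle of heavy arcs. With three witnesses, it
induces a member of $\mathcal H$.

Now let $T$ have no sets $A,B$ as required. By Theorem~\ref{thm:NSS}(i),
$\chi_H(T)$ is bounded in terms of $c$ for each $H\in\mathcal H$. Taking a
common refinement, we partition $V(T)$ into a bounded number of sets, none
containing a member of $\mathcal H$. None of these sets contains a diamond
of chromatic number at least $2q$. By Theorem~\ref{thm:NSS}(ii), each has a
$p$-local ordering, where $p$ is an absolute constant.
Lemma~\ref{lem:local} bounds the chromatic number of each set, and so
$\chi(T)$ is bounded in terms of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs with $\min\{a,b\}\le2$ are unavoidable by
Theorem~\ref{thm:NSS}(i), with $H$ a cyclic triangle. The pair $(3,3)$ is
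unavoidable by Theorem~\ref{thm:positive}. Every other pair has $a\ge3$ and
$b\ge4$, or $a\ge4$ and $b\ge3$. These are avoided by the tournaments of
Theorem~\ref{thm:negative} and by their reversals, respectively.
\end{proof}

\section{Anticomplete pairs in graphs}
\label{sec:graphs}

A single $D$-graph already improves the bound of~\cite{LM}.

\begin{theorem}
\label{thm:graph}
For all positive integers $d$ and $g$, there is a graph $M$ of girth at
least $g$ with $\chi(M)\ge d$ such that all anticomplete sets
$A,B\subseteq V(M)$ satisfy
$$
 \min\{\chi(M[A]),\chi(M[B])\}\le4.
$$
\end{theorem}

The proof begins as in~\cite{LM}, where one of the two sets is divided into
two $2$-degenerate graphs. The new point is that removing one independent
set suffices.

\begin{proof}
Let $k=\max\{3,d\}$, and let $M$ be a $D$-graph of girth at least $g$ for
some scale $D$, as given by Lemma~\ref{lem:lift}. Let its layers
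$W_1,\ldots,W_k$ have size $n$. In a proper coloring, the most frequent
colors of the $k$ layers are distinct, by the remark after \eqref{eq:kill}.
Hence $\chi(M)\ge k$.

A set $S$ is \emph{large on} a type $e=(i,j)$ if both $|S\cap W_i|$ and
$|S\cap W_j|$ exceed $D(e)^{-12}n$. We claim that $M[S]$ is $2$-degenerate,
and hence $3$-colorable, if $S$ is large on no type. Otherwise, some
nonempty $S'\subseteq S$ spans at least $\frac32|S'|$ edges. There are
fewer than $k^2/2$ types, so there is a last type $e$ of which $S'$ spans
at least $|S'|/(2k^2)$ edges. Then $S'$ spans more than $\frac54|S'|$ edges
of types $f\preceq e$. On the other hand, $S$ is not large on $e$, so (G1)
gives $|S'|\le2k^2D(e)^{-11}n\le D(e)^{-10}n$. This contradicts (G3) and
proves the claim.

Let $A,B$ be anticomplete. By the claim, we may assume that one of them is
large on some type. Let $(i,j)$ be the first such type, and suppose by
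symmetry that $A$ is large on it. For $u>j$ we have
$|A\cap W_i|>D(i,j)^{-12}n\ge D(i,u)^{-1/8}n$, so \eqref{eq:kill} gives
$$
 |B\cap W_u|\le D(i,u)^{-1/5}n.
$$

Let $I$ be the set of vertices of $B\cap(W_j\cup\cdots\cup W_k)$ that have
no neighbor in $B$ in a later layer. This set is independent. If
$j\le t<u$, then both $(t,u)$ and $(1,t)$ precede $(i,u)$. For $t\ge j$,
condition (G1) therefore yields
\begin{align*}
 |(B\setminus I)\cap W_t|
 &\le\sum_{u>t}D(t,u)\,|B\cap W_u|
 \le\sum_{u>t}D(i,u)^{-19/100}n\\
 &\le kD(1,t)^{-19}n\le D(1,t)^{-12}n.
\end{align*}
Since $(1,t)$ is the last type with second entry $t$, the set
$B\setminus I$ is large on no type with second entry at least $j$. By the
choice of $(i,j)$, it is large on no other type either. Thus
$M[B\setminus I]$ is $3$-colorable, and $\chi(M[B])\le4$.
\end{proof}

\section{Auxiliary results and the proof of Lemma~\ref{lem:lift}}
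\label{sec:proofs}

We record the comparison used in Section~\ref{sec:construction} and two
standard tail bounds, and then prove the technical lemma.

\begin{proposition}[{\cite[Theorem 4.1]{NSS}}]
\label{prop:backedge}
Every backedge graph $G$ of a tournament $T$ satisfies
$\chi(T)\le\chi(G)\le\omega(G)\chi(T)$.
\end{proposition}

\begin{lemma}
\label{lem:tails}
Let $\xi$ be a sum of independent indicator variables, and let $\mu>0$
satisfy $\E\xi\le\mu$. For all $\lambda>0$ and $x\ge3\mu$,
$$
 \Pr(\xi\le\E\xi-\lambda)\le\exp\Bigl(-\frac{\lambda^2}{2\mu}\Bigr),
 \qquad
 \Pr(\xi\ge x)\le\Bigl(\frac{3\mu}{x}\Bigr)^x.
$$
\end{lemma}

The first is Chernoff's bound~\cite[Theorem 2.1]{JLR}. The second follows
from $\Pr(\xi\ge m)\le\mu^m/m!$ with $m=\lceil x\rceil$.

\subsection{Preparing the host}

Let $H$ be a host for $D$, and put $\eps=\Delta^{-14}$. Write $w(U)$ for
the total weight of the edges inside $U\subseteq V(H)$. Applying (H2) to
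$X$ and $W_j\setminus Y$, and using (H1), we obtain
$w(X,Y)\le|X||Y|/h+\Delta^{-30}h$ for $X\subseteq W_i$ and
$Y\subseteq W_j$. Summing over the types gives
$w(U)\le|U|^2/(2h)+\eps^2h/2$. In particular,
\begin{equation}
 w(U)\le|U|^2/h\qquad\text{whenever }|U|\ge\eps h.
 \label{eq:large}
\end{equation}

Choose a maximal set $Z$, possibly empty, with $|Z|\le2\eps h$ and
$w(Z)\ge3\eps|Z|$. By \eqref{eq:large}, we have $|Z|<\eps h$. By
maximality, every set $U$ disjoint from $Z$ with $|U|\le\eps h$ has
$w(U)\le3\eps|U|$. Reset to zero the weights of all edges incident with
$Z$, and keep the notation $w$. Condition (H1) still holds. For all
$U\subseteq V(H)$, and all $X,Y$ contained in two different layers, we now
have
\begin{align}
 w(U)&\le(|U|/h+3\eps)|U|,\label{eq:upper}\\
 w(X,Y)&\ge|X||Y|/h-2\eps h.\label{eq:lower}
\end{align}

Put $\delta=\Delta^{-3}$. Call $U\subseteq V(H)$ \emph{thin} if it can be
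ordered so that, at each vertex, the edges to earlier vertices of $U$ have
total weight at most $\delta$.

\begin{lemma}
\label{lem:thin}
A set that is not thin has at least $\Delta^{-7}h$ vertices in each of two
layers.
\end{lemma}

\begin{proof}
Such a set has a nonempty subset $U$ in which every vertex sends weight
more than $\delta$ to the rest of $U$. Then $w(U)>\delta|U|/2$, and
\eqref{eq:upper} gives $|U|\ge\delta h/4$. Let $X$ be a largest
intersection of $U$ with a layer, so that $|X|\ge\delta h/(4k)$. By (H1),
$$
 \delta|X|<w(X,U\setminus X)\le|U\setminus X|.
$$
Another layer therefore contains at least
$\delta|X|/k\ge\delta^2h/(4k^2)\ge\Delta^{-7}h$ vertices of $U$, and $X$ is
at least as large.
\end{proof}

\subsection{The random graph}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
We may assume that $g\ge12$. Prepare $H$ as above. Let $N$ be large, and
put $n=hN$. All asymptotics refer to $N\to\infty$, with $k$, $D$, $H$ and
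$g$ fixed. Let $\Gamma$ be the random graph on
$V(H)\times\{1,\ldots,N\}$ in which, for each edge $uv$ of $H$ of type $e$,
each pair $(u,i)(v,j)$ is an edge independently with probability
$D(e)w(uv)/N$. Let $\pi$ be the projection to $V(H)$, and take the
preimages of the layers of $H$ as layers. By (H1), the expected number of
edges of type $e$ at any vertex is at most $D(e)$.

For $S\subseteq V(\Gamma)$, let $U_S$ be a random subset of $V(H)$ that
contains each $u$ independently with probability $|S\cap\pi^{-1}(u)|/N$.
Then $\E|U_S|=|S|/N$ and $\E|U_S|^2\le(|S|/N)^2+|S|/N$. We establish four
properties of $\Gamma$.

\smallskip\noindent\emph{Edges between large sets.}
Let $X$ and $Y$ lie in the two layers of a type $e$, and take $U_X$ and
$U_Y$ independent. By \eqref{eq:lower}, the expected number of edges
between $X$ and $Y$ is
$$
 D(e)N\,\E w(U_X,U_Y)\ge D(e)\bigl(|X||Y|/n-2\eps n\bigr).
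$$
It is also at most $D(e)n$. By Lemma~\ref{lem:tails}, the actual number
falls short of its expectation by $2D(e)^{1/2}n$ or more with probability
at most $\exp(-2n)$. There are $4^n$ pairs $X,Y$ for each type, so with
probability $1-o(1)$ this happens for none of them.

\smallskip\noindent\emph{Edges inside small sets.}
Fix a type $e$, and let $\Gamma_e$ consist of the edges of types
$f\preceq e$. Let $|S|=s\le D(e)^{-10}n$. By \eqref{eq:upper}, the expected
number of edges of $\Gamma_e[S]$ is at most
$$
 D(e)N\,\E w(U_S)\le D(e)(s/n+1/h+3\eps)s\le2D(e)^{-9}s.
$$
It is also at most $\Delta s^2/N$. Put
$\gamma_s=\min\{2D(e)^{-9},\Delta s/N\}$.

Call $S$ \emph{bad} if $12\le s\le D(e)^{-10}n$ and $\Gamma_e[S]$ is
connected with at least $\frac65s$ edges. A bad set contains a spanning
tree and at least $s/5$ further edges. There are at most $4^s$ unlabelled
rooted trees on $s$ vertices. Embedding them one vertex at a time shows
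that the expected number of $s$-vertex subtrees of $\Gamma_e$ is at most
$kn(4kD(e))^s$. Conditional on the presence of a given tree, its vertex set
spans at least $s/5$ further edges with probability at most
$(15\gamma_s)^{s/5}$, by Lemma~\ref{lem:tails}. The expected number of bad
sets of size $s$ is therefore at most $kn\theta_s^s$, where
$$
 \theta_s=4kD(e)(15\gamma_s)^{1/5}\le8kD(e)^{-4/5}\le\tfrac12.
$$
For $s\le\sqrt N$ we also have $\theta_s=O(N^{-1/10})$. The sum over
$12\le s\le\sqrt N$ is thus $O(N^{-1/5})$, and the sum over $s>\sqrt N$ is
$O(N2^{-\sqrt N})$. With probability $1-o(1)$, there is no bad set for any
type.

\smallskip\noindent\emph{Cycles.}
The expected number of cycles of length less than $g$ is at most
$\sum_{\ell<g}kh(k\Delta)^\ell=O(1)$. Next fix a thin set $U$, with an
ordering as in the definition. A cycle of length $\ell$ in $\pi^{-1}(U)$
projects to a closed walk in $H[U]$. In one of its two directions, at least
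half of the steps of this walk go to an earlier vertex. The expected number
of cycles over a given closed walk is at most $\Delta^\ell$ times the
product of the weights of its steps. At each vertex, the steps to earlier
vertices have total weight at most $\delta$, and the other steps have total
weight at most $k$. We sum over the starting vertex and the at most
$2^\ell$ patterns of earlier and later steps. The expected number of cycles
of length $\ell$ in $\pi^{-1}(U)$ is then at most
$$
 |U|\,2^\ell\Delta^\ell(k\delta)^{\ell/2}
 =|U|\,(4k/\Delta)^{\ell/2}\le|U|\,2^{-\ell}.
$$
The number of thin sets does not depend on $N$. Hence, with probability
$1-o(1)$, at most $n$ cycles have length less than $g$ or a thin
projection.

\smallskip\noindent\emph{Degrees.}
The number of edges of type $e$ at a vertex has mean and variance at most
$D(e)$. Its excess over $D(e)$, taken as zero if negative, therefore has
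expectation at most $D(e)^{1/2}$. Only $2n$ vertices can meet edges of type
$e$. By Markov's inequality, with probability at least $1/2$ the total
excess is at most $2k^2D(e)^{1/2}n$ for every type $e$.

\smallskip
Fix a graph $\Gamma$ with all four properties. For each type $e$, delete at
most $2k^2D(e)^{1/2}n$ edges of that type so that (G1) holds. Also delete
an edge from every cycle that has length less than $g$ or a thin
projection. Let $M$ be the resulting graph. It has girth at least $g$ and
satisfies (i), and Lemma~\ref{lem:thin} gives (ii).

Sets $X$ and $Y$ in the two layers of a type $e$ are joined in $M$ by at
least
$$
 D(e)\bigl(|X||Y|/n-2\eps n\bigr)-(2k^2+3)D(e)^{1/2}n
$$
edges. This implies (G2), since
$2\eps+(2k^2+3)D(e)^{-1/2}\le D(e)^{-1/3}$. Finally, if a set violated (G3)
for a type $e$, so would one of the components formed by its edges of types
$f\preceq e$. That component would contain a cycle, and hence have at least
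$12$ vertices. Its vertex set would be bad in $\Gamma$, which is
impossible. Thus $M$ is a $D$-graph.
\end{proof}

\end{document}
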